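# Reflection, tunneling and trapping in momentous quantum mechanics: a classification of the effective trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the effective trajectories that describe barrier scattering in momentous quantum mechanics. For the second order system we prove that almost every incident trajectory is reflected, transmitted or permanently trapped. This holds for a large class of smooth barriers, at every energy and for every value of $\hbar$. Trapping occurs for every such barrier, and it occurs exactly when the momentum dispersion violates a bound obeyed by all quantum states. For the barriers $V_0/[1+(q/a)^{2n}]$ we find the final position and growth rate of a trapped packet and, for small $\hbar$, the exact threshold energy for trapping. Transmission below the top of these barriers is impossible for $n\ge2$, and takes place for $n=1$ when $\hbar$ is small. Partial extensions are given for higher orders.

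## 1. Introduction

The passage of a particle through a classically forbidden region underlies alpha decay, field emission and many chemical reactions. Since the corresponding Schrödinger equation can seldom be solved, one often replaces the wave function by a few variables obeying classical-like equations. In momentous quantum mechanics [1] these are the expectation values and the central moments of the state. The second order truncation also appears as extended semiclassical dynamics [2], quantized Hamilton dynamics [3] and symplectic wave packet dynamics [4].

Aragón-Muñoz, Chacón-Acosta and Hernandez-Hernandez [5] integrated this system for a family of smooth barriers. They found reflected, transmitted and trapped trajectories, and proposed that trapped particles eventually leave the barrier. Related behavior has been seen elsewhere. Pattanayak and Schieve [2] noticed unbounded spreading at the top of a barrier. Baytaş, Bojowald and Crowe [6] observed that trajectories are dragged toward large widths, and introduced an all-orders potential that remains in use [7]. Ryabinkin, Gherib and Genin [8] found self-trapping numerically in molecular potentials, traced it to the same spreading, and identified it as unphysical. The rigorous error bounds of Ohsawa [9] apply to fixed times as $\hbar\to0$. To our knowledge, it has not been established whether the three behaviors are exhaustive, which trajectories are trapped forever, or at what energies each behavior is possible.

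In this work we address these questions analytically. We show that the three behaviors account for almost all incident trajectories, for single as well as multiple barriers, and we give a necessary and sufficient condition for trapping. For the barriers of Ref. [5] we also obtain energy thresholds. These show that, for the barrier with $n=4$ studied there, no transmitted trajectory has a total energy below the top.

Section 2 recalls the effective equations and Section 3 describes the barriers. Section 4 gives conditions for escape and capture, and Section 5 contains the main results. We discuss their consequences in Section 6 and treat higher orders in the Appendix.

## 2. Effective dynamics: the second order system

We set the mass to one. With $q=\langle\hat q\rangle$ and $p=\langle\hat p\rangle$, the moments are $G^{a,b}=\langle(\hat q-q)^a(\hat p-p)^b\rangle_{\rm Weyl}$. The effective Hamiltonian of order $N$ is

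$$
H_N=\tfrac12\left(p^2+G^{0,2}\right)+V(q)+\sum_{j=2}^N\frac{V^{(j)}(q)}{j!}\,G^{j,0}. \tag{1}
$$

For $N=2$ it generates

$$
\begin{gathered}
\dot q=p,\qquad \dot p=-V'-\tfrac12V'''G^{2,0},\\
\dot G^{2,0}=2G^{1,1},\qquad \dot G^{1,1}=G^{0,2}-V''G^{2,0},\qquad \dot G^{0,2}=-2V''G^{1,1}.
\end{gathered} \tag{2}
$$

This is the system in the appendix of Ref. [5] with vanishing third moments, up to the sign convention for $G^{1,1}$.

The quantity $U=G^{2,0}G^{0,2}-(G^{1,1})^2\ge\hbar^2/4$ is conserved, and we treat it as a positive parameter. In the canonical variables [2,3,6] $s=\sqrt{G^{2,0}}$ and $p_s=G^{1,1}/s$, the energy is

$$
E=\tfrac12(p^2+p_s^2)+W(q,s),\qquad W=V(q)+\tfrac12V''(q)s^2+\frac{U}{2s^2}, \tag{3}
$$

and the equations become

$$
\ddot q=-V'-\tfrac12V'''s^2,\qquad \ddot s=-V''s+U/s^3. \tag{4}
$$

We write $K=\tfrac12G^{0,2}=\tfrac12(p_s^2+U/s^2)$ for the kinetic energy of the fluctuations. The Gaussian packet with parameters $(q_0,p_0,\sigma_0)$ has $s=\sigma_0$, $p_s=0$ and $U=\hbar^2/4$.

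## 3. Classical model of the barrier

By a *barrier* we mean a smooth function $V>0$ such that $V''\ne0$ almost everywhere and, for some $R>0$,

$$
qV'(q)<0,\qquad qV'''(q)\le0\qquad\text{for } |q|\ge R. \tag{5}
$$

In the tails $|q|\ge R$ we have $V''>0$. Indeed, $V''$ is nonincreasing for $q\ge R$, so a point with $V''\le0$ would keep $V'$ below a negative constant and contradict $V>0$. The left tail is analogous. It follows that $V''$ is bounded. It is negative somewhere, because $V'(-R)>0>V'(R)$.

The class contains the Gaussian and Eckart barriers, the family of Ref. [5], and finite sums of their translates. In units of its height and width, that family is

$$
V(q)=\frac1{1+q^{k}},\qquad k=2n,\quad n\in\mathbb N. \tag{6}
$$

The variable $\theta=k+1-2kV$ increases from $1-k$ to $k+1$ on $q\ge0$, and differentiation gives

$$
V'=-\frac{kV(1-V)}q,\qquad V''=-\frac{V'\theta}q,\qquad V'''=-\frac{V'}{2q^2}\left(k^2-1-3\theta^2\right). \tag{7}
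$$

For $q>0$, $V''$ therefore changes sign only at the inflection point $q_i$. It has its minimum at $q_-$ and its maximum at $q_+$, where

$$
q_i^k=\frac{k-1}{k+1},\qquad V_i:=V(q_i)=\frac{k+1}{2k},\qquad q_\pm^k=\frac{k-1\pm\theta_0}{k+1\mp\theta_0},\qquad \theta_0=\sqrt{\frac{k^2-1}3}. \tag{8}
$$

We may take $R=q_+$. For $n=1$ the set $\{V''<0\}$ is $(-q_i,q_i)$, and $q_-=0$, $q_+=1$. For $n\ge2$ it is $(-q_i,0)\cup(0,q_i)$. In each of these intervals $V''$ has a single critical point, a nondegenerate minimum.

## 4. Semiclassical evolution: escape and capture

Solutions of (4) exist for all times. The moments in (2) obey a linear system with bounded coefficients, while $s^2\ge U/G^{0,2}$ and $p^2\le2E+s^2\sup|V''|$. The equations are also invariant under time reversal.

### 4.1 Escape

By (5), $q\ddot q\ge-qV'>0$ for $|q|\ge R$. A trajectory with $|q|\ge R$ and $qp\ge0$ thus *escapes*, meaning that $|q|\to\infty$ as $t\to\infty$. Reversing time, a trajectory with $|q|\ge R$ and $qp\le0$ is *incident*, meaning that $|q|\to\infty$ as $t\to-\infty$.

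An incident trajectory cannot move inward forever within $|q|\ge R$, since it would remain in a compact interval with an outward force bounded away from zero. So it either turns back there, or crosses the section

$$
\Sigma_E=\{H_2=E,\ |q|=R,\ qp<0\}
$$

exactly once. After crossing, it either escapes or stays in $|q|<R$ forever. We count trajectories with the flux measure $d\mu=ds\,dp_s$ on $\Sigma_E$. Since $V''(\pm R)>0$, both $s$ and $p_s$ are bounded on this section.

### 4.2 Capture

We call a trajectory *trapped* if $q$ eventually stays in a compact interval on which $V''<0$, and $\dot s/s$ tends to a positive limit.

**Lemma 1.** *Let $J$ be a component of $\{V''<0\}$ and $V_J=\inf_JV$. A trajectory is trapped in $J$ if, at some time,*

$$
q\in J,\qquad p_s>0,\qquad K>E-V_J. \tag{9}
$$

*In particular, it is trapped if $p_s>0$ and $K>E$ at some time.*

*Proof.* By (3) and (4), the function

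$$
e=\frac{E-V_J-K}{s^2}=\frac{\frac12p^2+V-V_J}{s^2}+\frac12V''
\quad\text{satisfies}\quad
\dot e=-\frac{2p_s}{s^3}\left(\tfrac12p^2+V-V_J\right).
$$

Its initial value $e_0$ is negative. As long as $q\in J$ and $p_s>0$, the function $e$ is nonincreasing. Hence $V''(q)\le2e\le2e_0$ and $\ddot s\ge2|e_0|s$. The first inequality confines $q$ to a compact subinterval of $J$, and the second makes $p_s$ increase. Both conditions therefore persist, and $s\to\infty$.

Since $e\ge\frac12\inf V''$, it has a limit $e_\infty<0$. Then $(\dot s/s)^2=-2e+O(s^{-2})\to-2e_\infty>0$.

Finally, $K>E$ forces $V''(q)<0$ by (3), and it implies $K>E-V_J$. ∎

## 5. Long-time evolution

### 5.1 Semiclassical trajectories

We distinguish three behaviors of an incident trajectory.

**Reflection.** It escapes on the side from which it came.

**Transmission.** It escapes on the other side.

**Trapping.** It is trapped in the sense of Section 4.2.

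Any other incident trajectory is called *exceptional*.

**Theorem 1.** *For every barrier and every $U>0$:*

1. *An incident trajectory is trapped if and only if $G^{0,2}>2E$ at some time.*
2. *At every energy, the reflected, transmitted and trapped trajectories form open subsets of $\Sigma_E$. The exceptional ones form a closed set of measure zero.*
3. *Almost every Gaussian packet with $q_0<-R$ and $p_0>0$ is reflected, transmitted or trapped.*

*Proof.* On a trapped trajectory $K\ge\dot s^2/2\to\infty$. Conversely, suppose that $K>E$ at some time on an incident trajectory. If $p_s<0$, Lemma 1 would trap the time-reversed trajectory, which is impossible. If $p_s=0$, then $V''<0$ gives $\dot p_s>0$, so that $p_s<0$ and $K>E$ an instant earlier. Hence $p_s>0$, and Lemma 1 proves the first statement.

Each of the three behaviors is now detected by strict inequalities at a finite time. This proves openness.

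Let $X\subset\Sigma_E$ be the exceptional set. Its trajectories satisfy $|q|\le R$ and $K\le E$ for all $t\ge0$, so $|\dot s|\le\sqrt{2E}$. Let $s_E$ be an upper bound for $s$ on $\Sigma_E$. During $0\le t\le T$ these trajectories lie in the part of the energy shell given by

$$
B_S=\left\{|q|\le R,\ s\le S,\ |p_s|\le\sqrt{2E}\right\},\qquad S=s_E+\sqrt{2E}\,T.
$$

Along the flow issuing from $\Sigma_E$, the Liouville measure of the shell is $d\nu=d\mu\,dt$. No trajectory meets $\Sigma_E$ twice, so

$$
T\mu(X)\le\nu(B_S). \tag{10}
$$

To evaluate the right side, write $(p,p_s)=\rho(\cos\phi,\sin\phi)$ with $\rho^2=2(E-W)$. Then $d\nu=dq\,ds\,d\phi$, and

$$
\nu(B_S)=\int_0^Sds\int_{-R}^R\omega(q,s)\,dq.
$$

Here $\omega\le2\pi$ is the measure of the angles with $\rho|\sin\phi|\le\sqrt{2E}$, and $\omega=0$ where $W>E$.

Fix $q$ and let $s\to\infty$. If $V''(q)>0$, then $W>E$ eventually. If $V''(q)<0$, then $\rho\to\infty$. Thus $\omega\to0$ for almost every $q$. By dominated convergence the inner integral tends to zero, so $\nu(B_S)=o(S)$. Dividing (10) by $T$ and letting $T\to\infty$ gives $\mu(X)=0$.

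Integrating over $E$, the exceptional trajectories fill an invariant set of zero phase space volume. Gaussian data lie on the hypersurface $p_s=0$, which is transverse to the flow except on the null set $V''(q_0)\sigma_0^4=U$. An invariant null set meets a transverse hypersurface in a null set, and the last statement follows. ∎

Inequality (10) is the idea behind the capture theorem of Schwarzschild and Hopf [10]. That theorem deals with orbits confined to a region of finite volume, whereas here the width may diverge. Fleischer and Knauf [11] exclude unbounded orbits by a related use of shrinking cross sections. The additional ingredient here is the speed limit on $s$ provided by Lemma 1.

### 5.2 Trapped trajectories

We next show that trapping cannot be avoided by changing the barrier or reducing $\hbar$, and we describe its final stage.

**Theorem 2.**

1. *For every barrier and every $U>0$, trapped incident trajectories exist at all sufficiently large energies.*
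2. *Suppose that a trajectory is trapped in $J$, and that $V''$ has a single critical point $\bar q$ in $J$, with $V''''(\bar q)>0$. Put $\lambda=\sqrt{-V''(\bar q)}$. Then, for some $C>0$,*

$$
s(t)\sim Ce^{\lambda t},\qquad q(t)=\bar q+O(e^{-\lambda t/2}). \tag{11}
$$

*Proof of 1.* For large $v$, set $\tau=1+\sqrt v\,t$ and $s=\sqrt v\,\sigma$. Equations (4) become

$$
q_{\tau\tau}=-\tfrac12\sigma^2V'''-\frac{V'}v,\qquad \sigma_{\tau\tau}=-\frac{V''\sigma}v+\frac U{v^3\sigma^3}. \tag{12}
$$

Take $\sigma=\sigma_\tau=1$ at $\tau=1$. In the limit $v\to\infty$ we get $\sigma=\tau$ and $q_{\tau\tau}=-\frac12\tau^2V'''(q)$, whose flow preserves area in the $(q,q_\tau)$ plane.

For $\tau_1\ge2$, let $A$ be the set of data at $\tau=1$ whose limiting solution satisfies $q_\tau^2+\tau_1^2V''(q)<0$ at $\tau_1$. Its area is

$$
2\tau_1\int_{V''<0}\sqrt{-V''}\,dq,
$$

which tends to infinity with $\tau_1$.

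By (5), $A$ contains no point with $|q|>R$ and $qq_\tau\ge0$. There is also an $M$, independent of $\tau_1$, such that $A$ contains no point with $|q|\le R$ and $|q_\tau|>M$. Such data leave $[-R,R]$ before $\tau=2$ and never return. When the area of $A$ exceeds $4RM$, it must therefore contain a point with $|q|>R$ and $qq_\tau<0$.

Use this point as initial data in (12). The resulting trajectory is incident. For all large $v$, continuous dependence on $1/v$ gives, at $\tau_1$,

$$
p_s>0,\qquad E-K=\tfrac12v\left(q_\tau^2+\sigma^2V''\right)+V<0.
$$

It is trapped by Lemma 1. Its energy $E=\frac12v^2+O(v)$ is continuous in $v$, so it takes all large values.

*Proof of 2.* Define

$$
x=q-\bar q,\qquad r=\dot s/s,\qquad \Phi=\tfrac12(V''+\lambda^2),\qquad F=\frac{p^2}{2s^2}+\Phi.
$$

On compact subintervals of $J$, the functions $\Phi$, $x\Phi'$ and $x^2$ are comparable. Energy conservation reads

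$$
r^2=\lambda^2-2F+O(s^{-2}), \tag{13}
$$

so $F$ is bounded. From (4),

$$
\dot F=-\frac{rp^2+V'p}{s^2},\qquad \frac d{dt}\frac{xp}{s^2}=\frac{p^2-xV'-2rxp}{s^2}-x\Phi'.
$$

As is usual for damped oscillators, we add a cross term to the energy. Let $\beta=\frac12\lim r>0$ and $L=F+\beta xp/s^2$. Then $L=F[1+O(1/s)]$ and

$$
\dot L=-(r-\beta)\frac{p^2}{s^2}-\beta x\Phi'+O\!\left(\sqrt F/s\right). \tag{14}
$$

For large $t$ this gives $\dot L\le-\kappa L+O(s^{-2})$ with some $\kappa>0$, so $F$ decays exponentially. By (13), $r=\lambda+O(e^{-\delta t})$ for some $\delta>0$. Hence $s\sim Ce^{\lambda t}$ and $\beta=\lambda/2$.

Since $x\Phi'=2\Phi[1+O(x)]$, Eq. (14) now reads, after decreasing $\delta$ if necessary,

$$
\dot L=-\lambda L\left[1+O(e^{-\delta t})\right]+O\!\left(e^{-\lambda t}\sqrt L\right).
$$

So $Y=e^{\lambda t}L$ satisfies $|\dot Y|\le C'(e^{-\delta t}+e^{-\lambda t/2})(1+Y)$, and is bounded. Since $x^2=O(L)$, this proves (11). ∎

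For the family (6), every trapped trajectory thus converges to $q_-$ or $-q_-$. These points do not depend on the energy or on $\hbar$, and they are the limiting positions of the two valleys seen in Ref. [5]. For $n=4$, Eqs. (7) and (8) give $q_-\approx0.806$ and $\lambda\approx2.69$.

### 5.3 Effective potential dynamics

From here on $V$ is the barrier (6). The entrance to the trap is controlled by the energy

$$
E_*(U)=\max_{q\ge q_i}\left[V(q)+\sqrt{UV''(q)}\right]. \tag{15}
$$

**Theorem 3.** *Let $n\ge1$ and $U>0$.*

1. *Every incident trajectory with $E<E_*$ is reflected. At $E=E_*$ none is trapped or transmitted, and an exceptional one exists.*
2. *If $U$ is small enough, trapped incident trajectories exist at every energy in some interval $(E_*,E_*+\varepsilon)$. The exact threshold for trapping is then*

$$
E_*=\frac{2n+1}{4n}+\frac{4n^2-1}{8q_i^2}\,U+O(U^2). \tag{16}
$$

*Proof.* By symmetry we may consider incidence from the right. For $q_i\le q<q_+$, Eq. (7) gives

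$$
\ddot q=\tfrac12V'''\left(\ell^2-s^2\right),\qquad \ell(q)^2=-\frac{2V'}{V'''}=\frac{4q^2}{k^2-1-3\theta^2}.
$$

Both $V''$ and $\ell$ have positive derivatives there, and $V''\ell^4$ increases from $0$ to $\infty$. There is thus a unique $q_*$ with $V''\ell^4=U$, and $(q_*,\ell(q_*))$ is a critical point of $W$.

The function $\min_sW=V+\sqrt{UV''}$ has derivative $\frac12V'''(\sqrt{U/V''}-\ell^2)$ on $(q_i,q_+)$, and it decreases beyond $q_+$. Its maximum is therefore attained at $q_*$ and is nondegenerate. So the critical point is a saddle of $W$, of height $E_*$.

We claim that

$$
\ddot q>0\qquad\text{whenever } E\le E_* \text{ and } q>q_*. \tag{17}
$$

For $q\ge q_+$ this follows from (5). For $q_*<q<q_+$ and $s\ge\ell(q)$ we have $W_s=(V''s^4-U)/s^3>0$. Since $W_q=0$ on the curve $s=\ell(q)$, the function $W$ increases along that curve. Hence $W>E_*$ for $s\ge\ell(q)$. The trajectory must have $s<\ell(q)$, which proves (17).

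When $E\le E_*$, only the equilibrium can have $q=q_*$, so an incident trajectory stays in $q>q_*$. By (17), either it is reflected or $q$ decreases to a limit. The energy shell is compact above compact subsets of $(q_i,\infty)$. A limit larger than $q_*$ would therefore give a positive lower bound on $\ddot q$, which is impossible. The limit $q_*$ requires $E=E_*$.

At the saddle, $W_{qs}>0$ and $W_{ss}\ge0$. The eigenvector of the Hessian with negative eigenvalue therefore has $q$ and $s$ components of opposite signs. One branch of the stable manifold has $q>q_*$ and $p<0$. By (17) it is incident, and it is exceptional because it converges to the equilibrium. This proves part 1.

For part 2, note that (3) also makes sense at $U=0$. The saddle is then at $(q_i,\ell(q_i))$ and has energy $V_i$. It is still nondegenerate, with Hessian determinant $-(V'''\ell)^2$. It thus depends smoothly on $U\ge0$, and $dE_*/dU=1/(2\ell(q_*)^2)$ gives (16).

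At $U=0$, one branch of the unstable manifold leaves with $q<q_i$ and $p_s>0$. On it $K>0=E-V_i$, which is condition (9) with $V_J=V_i$. The inequalities in (9) are strict, and the local unstable manifold depends continuously on $U$. So this branch is trapped for all small $U>0$.

We join the two branches by transit orbits, as in Conley [12]. Moser's theorem [13] states that near a saddle-center of an analytic Hamiltonian system with two degrees of freedom there are coordinates $\xi,\eta\in\mathbb R$ and $\zeta\in\mathbb C$ in which

$$
\dot\xi=\alpha\xi,\qquad \dot\eta=-\alpha\eta,\qquad \dot\zeta=i\Omega\zeta.
$$

Here $\alpha>0$ and $\Omega$ are real functions of $\xi\eta$ and $|\zeta|^2$. Choose signs so that the incident branch is the positive $\eta$ axis and the trapped branch is the positive $\xi$ axis.

As $\delta\downarrow0$, the orbit $\zeta=0$, $\xi\eta=\delta$, $\xi>0$ passes arbitrarily close to a fixed point of the first branch, and later to a fixed point of the second. Incidence and trapping are open properties, so it has both for small $\delta$. Its energy is continuous in $\delta$, tends to $E_*$, and exceeds $E_*$ by part 1. These energies fill an interval. ∎

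### 5.4 Tunneling

By tunneling we mean transmission with total energy below the top of the barrier, $E<1$.

**Theorem 4.**

1. *If $n\ge2$, every transmitted trajectory has $E>1$. Conversely, at each $E>1$ there are transmitted trajectories when $U$ is small enough.*
2. *If $n=1$, there is a $\delta>0$ such that transmitted trajectories exist whenever $1-\delta<E<1$ and $0<U<\delta$.*

*Proof of 1.* For $n\ge2$ we have $V''(0)=0$, so $E=1+\frac12p^2+K>1$ at $q=0$.

For the converse, start at $q=-q_+$ with $G^{2,0}=G^{0,2}=\sqrt U$, $G^{1,1}=0$, and $p>0$ fixed by $E$. As $U\to0$, the solution of (2) converges on bounded time intervals to the classical one. For small $U$ it therefore reaches $q>q_+$ with $p>0$, and escapes.

*Proof of 2.* We first construct a solution with $U=0$ and $E=1$, and then perturb it.

Put $w=1-V=q^2/(1+q^2)$, so that $V''=(8w-2)(1-w)^2$. The interval $0\le q\le1$ corresponds to $0\le w\le\frac12$, and on it $V'''\ge0$. Define

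$$
\begin{aligned}
\gamma&=q\sqrt{1+w},\\
I&=\int_0^qV'''\gamma^2\,dq=6w^2-4w^3-6w^4,\\
B&=I-V''\gamma^2=2w\left(1-w-3w^2+w^3\right).
\end{aligned}
$$

Then $2w-I=2w[(1-w)(1-2w)+3w^3]$ is at least a positive multiple of $w$. Also $\gamma'^2\ge1+3w-2w^2$, where the prime denotes $d/dq$. Multiplying out,

$$
\gamma'^2(2w-I)-B\ge2w^2\left[(1-3w)^2+5w^2+w^3(5-6w)\right],
$$

which is at least a positive multiple of $w^2$.

Since $I=O(w^2)$, we can fix $c>1$ so close to $1$ that $2w-cI$ and $\gamma'^2(2w-cI)-B$ are both positive for $0<q\le1$. For sufficiently small $s_0>0$ we then have

$$
P:=2w-cI-s_0^2V''>0\qquad(0\le q\le1), \tag{18}
$$

$$
s_0^2\left(B+c\gamma^2\gamma'^2V''\right)<c\gamma^2\left[\gamma'^2(2w-cI)-B\right]\qquad(0<q\le1). \tag{19}
$$

Near $q=0$, (18) holds because $V''<0$. There (19) holds because the expression in parentheses on its left is $2(1-c)w+O(w^2)<0$. Away from $q=0$, both follow by compactness once $s_0$ is small.

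Take $U=0$ and the initial data $q=0$, $s=s_0$, $p_s=0$, $p=\sqrt2\,s_0$, for which $E=1$. Here $s$ solves $\ddot s=-V''s$, and the moments $(s^2,sp_s,p_s^2)$ solve (2). For small $t>0$ we have $s^2=s_0^2+q^2+o(q^2)$, so

$$
s^2<s_0^2+c\gamma^2. \tag{20}
$$

As long as (20) holds, $p>0$ and $q\le1$, integration of (4) gives

$$
p^2=2s_0^2+2w-\int_0^qV'''s^2\,dq\ \ge\ P>0.
$$

So $p$ stays bounded away from zero.

Suppose that equality first occurs in (20) at some $q\le1$. Energy conservation then gives $p_s^2=2w-V''s^2-p^2\le cB$. At a first contact we also have $sp_s\ge c\gamma\gamma'p>0$. Squaring,

$$
\left(s_0^2+c\gamma^2\right)cB\ge c^2\gamma^2\gamma'^2P,
$$

which contradicts (19). The solution therefore passes $q=q_+=1$ with $p>0$.

Now keep $q=0$, $G^{2,0}=s_0^2$ and $G^{1,1}=0$, and take

$$
G^{0,2}=U/s_0^2,\qquad p=\sqrt{2(E-1+s_0^2)-U/s_0^2}.
$$

By continuous dependence in (2), this trajectory escapes to the right for all $(E,U)$ near $(1,0)$ with $U>0$. Its data are invariant under the symmetry $(q(t),s(t))\mapsto(-q(-t),s(-t))$. It is thus incident from the left, and is transmitted. ∎

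## 6. Discussion

The three behaviors observed in Ref. [5] are exhaustive up to a set of measure zero. Theorem 3 shows that this qualification cannot be removed. Two parts of the interpretation given there have to be revised.

First, the equations never release a trajectory once it satisfies (9), and its momentum dispersion grows without bound. For $V>0$, every quantum state satisfies $G^{0,2}\le2\langle\hat H\rangle$. By Theorem 1, the trapped trajectories are exactly the incident ones that violate the corresponding bound $G^{0,2}\le2E$. Trapping is therefore an artifact of the truncation, as Ref. [8] concluded from examples. Monitoring the uncertainty relation cannot reveal it, because $U$ is conserved. Moreover, the reflected and transmitted fractions of $\Sigma_E$ add up to less than one at all large energies. The all-orders potential of Refs. [6,7] is positive, so it respects the bound automatically.

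Second, whether this system tunnels through the barriers (6) depends on the curvature at the top. For $n\ge2$, a transmitted trajectory can have classical energy below the barrier height only if the dispersion terms make up the deficit. For $n=1$ there is transmission with the total energy below the top.

Some questions remain open. We have proved that the threshold $E_*$ is sharp only for small $U$, and we have not located the lowest tunneling energy for $n=1$. Our results concern the effective equations and do not give the exact quantum transmission probability. At higher orders we have only the partial results below.

## Appendix. Higher order evolution

The third order equations of Ref. [5] are linear and homogeneous in the third moments. These moments all vanish for a Gaussian, whose Wigner function is symmetric about its center; the nonzero initial value of $G^{0,3}$ quoted there should be zero. They therefore vanish at all times. For Gaussian data the third order system coincides with (2), and our results apply unchanged.

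At order $N$, with $G^{0,0}=1$ and $G^{1,0}=G^{0,1}=0$, the equations have the form

$$
\dot q=p,\qquad \dot p=-\sum_{j=0}^N\frac{V^{(j+1)}}{j!}G^{j,0},\qquad \dot G^{a,b}=aG^{a-1,b+1}+Q^{a,b}. \tag{A.1}
$$

Here $Q^{a,0}=0$ and $Q^{0,2}=-2\sum_{j=1}^{N-1}V^{(j+1)}G^{j,1}/j!$. In general $Q^{a,b}$ depends only on $q$ and on moments whose second index is less than $b$, because a commutator with $V(\hat q)$ lowers the degree in $\hat p$. The choice of which products of moments to retain does not affect this structure. Direct differentiation shows that $H_N$ is conserved. No variable appears in its own time derivative, so the flow preserves volume.

We call a trajectory *admissible* if, for all $t\ge0$, its variables are the moments of some quantum state, and if $p$ and $G^{0,N}$ stay bounded. For even $N$ and potentials with bounded derivatives, exact evolution has these properties, since the conserved quantity $\langle(\hat H+1)^{N/2}\rangle$ controls $\langle\hat p^N\rangle$.

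**Theorem 5.**

1. *For the barrier (6) and $2\le N<2n$, no trajectory with $H_N\le1$ can reach $q=0$ with $G^{0,2}>0$.*
2. *Let $N$ be even, and let $V$ be a barrier for which the zeros of $V^{(N)}$ are isolated. Outside a null set of initial data in the full space of moments, an incident admissible trajectory with $q$ bounded for $t\ge0$ converges in $q$ to a multiple zero of $V^{(N)}$. If all the zeros are simple, such trajectories form a null set.*

*Proof.* For part 1, $V^{(j)}(0)=0$ when $1\le j<2n$. Hence $H_N=1+\frac12(p^2+G^{0,2})$ at $q=0$.

For part 2 we use two standard estimates for quantum states. The first is $|G^{a,b}|\le C(1+G^{N,0}+G^{0,N})$ for $a+b\le N$. The second is Hölder's inequality, $|G^{j,0}|\le(G^{N,0})^{j/N}$ for $j\le N$.

Suppose first that $G^{N,0}$ does not tend to infinity. By the first estimate, the trajectory returns to a bounded set at arbitrarily late times. For some ball $D$ of integer radius and some rational $\epsilon>0$, its orbit under the time-$\epsilon$ map then visits $D$ infinitely often. Being incident, it has a first visit. The set of all such first visits has pairwise disjoint images under the iterates of the return map to $D$. These images have equal volumes and lie in $D$, so the set is null; this is the argument of Ref. [10]. A countable union over $D$, $\epsilon$ and the time of the first visit shows that these trajectories form a null set.

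Suppose instead that $G^{N,0}\to\infty$. Dividing (1) by $G^{N,0}$ and using the second estimate gives $V^{(N)}(q(t))\to0$. Since $q$ is bounded and continuous, it converges to a zero $\bar q$ of $V^{(N)}$. If this zero were simple, (A.1) would give

$$
\dot p=-G^{N,0}\left[\frac{V^{(N+1)}(\bar q)}{N!}+o(1)\right],
$$

and $p$ would be unbounded. So $\bar q$ is a multiple zero. ∎

For the Gaussian and Eckart barriers, and for (6) with $n=1$, the derivative $V^{(N)}$ is a nonvanishing factor times a polynomial of degree $N$ in $q$ or $\tanh q$. Rolle's theorem supplies $N$ distinct zeros, so all the zeros are simple. For these barriers, at every even order, admissible incident trajectories that remain confined form a null set.

## References

1. M. Bojowald and A. Skirzewski, *Rev. Math. Phys.* **18**, 713 (2006).
2. A. K. Pattanayak and W. C. Schieve, *Phys. Rev. E* **50**, 3601 (1994).
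3. O. V. Prezhdo, *Theor. Chem. Acc.* **116**, 206 (2006).
4. T. Ohsawa and M. Leok, *J. Phys. A* **46**, 405201 (2013).
5. L. Aragón-Muñoz, G. Chacón-Acosta and H. Hernandez-Hernandez, *Int. J. Mod. Phys. B* **34**, 2050271 (2020); arXiv:2004.00118.
6. B. Baytaş, M. Bojowald and S. Crowe, *Phys. Rev. A* **98**, 063417 (2018); arXiv:1810.12804.
7. C. R. Javier Valdez, H. Hernandez-Hernandez and G. Chacon-Acosta, *Effective study of superconducting quantum circuits*, arXiv:2609.25296.
8. I. G. Ryabinkin, R. Gherib and S. N. Genin, *Thawed Gaussian wave packet dynamics: a critical assessment of three propagation schemes*, arXiv:2405.01729.
9. T. Ohsawa, *Approximation of semiclassical expectation values by symplectic Gaussian wave packet dynamics*, arXiv:2012.05464.
10. K. Schwarzschild, *Astron. Nachr.* **141**, 1 (1896); E. Hopf, *Math. Ann.* **103**, 710 (1930).
11. S. Fleischer and A. Knauf, *Improbability of wandering orbits passing through a sequence of Poincaré surfaces of decreasing size*, arXiv:1802.08566.
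12. C. C. Conley, *SIAM J. Appl. Math.* **16**, 732 (1968).
13. J. Moser, *Comm. Pure Appl. Math.* **11**, 257 (1958).
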